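# Flat Connections and Hurwitz Spaces at Large N: The Critical Area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordes, Moore and Ramgoolam showed that the $1/N$ expansion of two-dimensional Yang-Mills theory generates Euler characters of Hurwitz spaces. They argued that the same expansion describes the intersection numbers of the moduli space of flat $SU(N)$ connections, at any area. On a surface of genus $p\ge2$ we prove this, with exponentially small error, for areas below $A_c\approx1.382\,(2p-2)$. We also prove that it is false just above $A_c$, where the normalized generating function grows like $e^{cN^2}$.

## 1. Introduction

Yang-Mills theory on a closed surface of genus $p\ge 2$ has two geometrical descriptions. At large $N$ it is a sum over branched covers [3], and the central result of [1, 2] identifies the weights with Euler characters of Hurwitz spaces. At fixed $N$ and small area it computes intersection numbers on the moduli space of flat connections, up to exponentially small contributions from unstable solutions [5].

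Section 15.12.1 of [1] and eq. (7.1) of [4] combine these descriptions. They propose that the unstable solutions are negligible at large $N$, so that the intersection numbers themselves generate the Euler characters. This proposal is the model for the four-dimensional conjecture of [1]. The authors note that a proof must handle the singularities of the moduli space and the entropy of the unstable solutions. They expect the entropy to be harmless, because the physical theory has no phase transition for $p\geq2$.

We find the maximal interval of areas $(0,A_c)$ on which the proposal holds.

### 1.1. Overview

The result is stated in section 2. The argument has four parts.

a.) The contribution of the flat connections is an exact alternating sum over splittings $N=n_1+\dots+n_k$. The term $k=1$ is the physical partition function (section 3).

b.) On suitable contours each term is bounded by an electrostatic energy (section 4).

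c.) A sharp inequality shows that the splitting into two equal parts is the first to become dominant (section 5).

d.) Below $A_c$ all terms with $k\ge2$ are negligible. Just above $A_c$ they are large and do not cancel (section 6).

Section 7 returns to Hurwitz spaces.

### 1.2. Related work

On the sphere, instantons drive the Douglas-Kazakov transition [9]. Rigorous large $N$ results in higher genus, such as [10, 11, 12], concern the physical theory or zero area. We know of no earlier control of the intersection number generator at nonzero 't Hooft area.

Decompositions of the partition function by Harder-Narasimhan type are given at fixed $N$ in [13, 14]. Our formula is modelled on Zagier's inversion of the Harder-Narasimhan recursion [15]. The identity behind Lemma 3.1 is a version of the multiplicativity of Birkhoff factorization [16].

### 1.3. Topics not treated

Failure is proved on an interval above $A_c$, for odd $N$ and fluxes $0$ and $2$. We do not determine the behavior above $A_c$ for other fluxes, or at still larger areas.

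## 2. Two partition functions

### 2.1. The physical theory and its flat sector

Let $A$ be the area in 't Hooft units and $d\in\mathbb Z$ the 't Hooft flux. Put
$$s=2p-2,\qquad \alpha=A/s,\qquad \mu=d/N,\qquad \zeta=e^{2\pi i\mu}.$$
The physical partition function is
$$Z_N(A)=\sum_R\zeta^{|R|}(\dim R)^{-s}e^{-AC_2(R)/2N}.\tag{2.1}$$
Here $R$ runs over irreducible representations of $SU(N)$, $|R|$ is the number of boxes, and $C_2=N-1/N$ for the fundamental.

Let $\mathcal C$ be the space of finite linear combinations of $A^{m/2}(\log A)^r$, with $m\in\mathbb Z$ and $r\in\mathbb Z_{\ge0}$. Proposition 3.3 shows that there is a unique $P_N\in\mathcal C$ with
$$e^{-A(N^2-1)/24}Z_N(A)=P_N(A)+O(e^{-c/A})\qquad(A\to0,\ N\text{ fixed}).\tag{2.2}$$
The exponentially small remainder is the contribution of the unstable solutions. We define the contribution of the flat connections by
$$Z_N^{\rm flat}(A)=e^{A(N^2-1)/24}P_N(A).$$
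This definition also applies when the moduli space is singular, where half-integral powers of $A$ are known to occur [5, 17].

When $\gcd(N,d)=1$, the moduli space $\mathcal M(N,d)$ of stable bundles with fixed determinant is smooth. Witten's formula [5], proved in [6, 7, 8], then reads
$$\int_{\mathcal M(N,d)}\exp\Big(\omega+\frac{A\,\Theta}{4\pi^2N}\Big)=C_NP_N(A),\qquad C_N=N^p\Big((2\pi)^{N(N-1)/2}\prod_{j<N}j!\Big)^{-s}.\tag{2.3}$$
In the notation of [6], $\omega=f_2$ and $\Theta=-a_2$. We use (2.3) only to interpret $P_N$.

**Example.** For $N=p=2$ one has $P_2=\pi^2/12-A/16$ if $d=1$, and $P_2=\pi^2/6-\sqrt{\pi A/8}+A/16$ if $d=0$.

### 2.2. The critical area

Let $U,U'$ be independent and uniform on $[-\frac12,\frac12]$. Put $W=U+U'$ and write $\langle\cdot\rangle$ for the average. For $\lambda>0$ define
$$\begin{aligned}\Phi(\lambda)&=\langle\log|W+i\lambda|\rangle-\langle\log(1+W)\rangle\\&=\lambda^2\log\lambda+\tfrac{1-\lambda^2}2\log(1+\lambda^2)+2\lambda\arctan\tfrac1\lambda-2\log2 .\end{aligned}$$
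Here $-\langle\log(1+W)\rangle=\frac32-2\log2<0.11371$. Set
$$\alpha_c=\max_\lambda\frac{8\Phi(\lambda)}{1+\lambda^2}\approx1.382,\qquad A_c=s\alpha_c,\qquad \sigma(\alpha)=\min_\lambda\Big[\frac{\alpha(1+\lambda^2)}{32}-\frac{\Phi(\lambda)}4\Big].$$
Then $\sigma(\alpha_c)=0$, and $\sigma(\alpha)>0$ for $\alpha>\alpha_c$.

Since $\Phi$ is strictly concave in $\lambda^2$, the maximum is attained at a single point $\lambda_c$. It satisfies $\lambda_c>8/5$. Indeed, at $\lambda=8/5$ Jensen's inequality gives
$$(1+\lambda^2)\frac{d\Phi}{d\lambda^2}\ge\frac{1+\lambda^2}{2(\lambda^2+1/6)}>0.65,\qquad \Phi\le\log\lambda+\frac1{12\lambda^2}+0.11371<0.62 .$$
For $\alpha$ near $\alpha_c$, the minimum defining $\sigma$ is attained at the solution $\lambda(\alpha)$ of
$$\big\langle(\lambda^2+W^2)^{-1}\big\rangle=\alpha/4.\tag{2.4}$$
This solution is continuous in $\alpha$, and $\lambda(\alpha_c)=\lambda_c$.

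> **Theorem 2.1.** Let $p\ge2$.
>
> a.) If $0<A<A_c$, then for all $N\ge2$ and all $d$,
> $$|Z_N^{\rm flat}(A)-Z_N(A)|\le C(A,p)\,e^{-(A_c-A)N/7}.$$
>
> b.) There is $\eta>0$ with the following property. If $\alpha_c<\alpha<\alpha_c+\eta$, $d\in\{0,2\}$, and $N\to\infty$ through odd values, then $Z_N(A)\to1$, while
> $$\log Z_N^{\rm flat}(A)=s\,\sigma(\alpha)N^2+O(N).$$

**Remarks.**

1. The case $d=0$ is the setting of [1, 4]. For $d=2$ and $N$ odd the moduli space is smooth, so the failure is not caused by singularities.
2. The local counterterms of the theory change the logarithm by an affine function of $A$. They cannot repair b.) without spoiling a.).

## 3. An exact formula for the flat sector

### 3.1. Rows

Let $I$ be a set of $n$ indices, and put $\Delta_I(z)=\prod_{a<b}(z_a-z_b)$. For a polynomial $q$ and $\beta>0$ let
$$F_q(z)=q(z)\,\Delta_I(z)^{-s}\exp\Big(-2\pi i\mu\sum z_a-\beta\sum z_a^2\Big).$$
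Divide $I$ into an ordered list of nonempty *rows* $I_1,\dots,I_k$, of sizes $n_i$. Choose integer degrees $d_i$ and heights $y_1>\dots>y_k$. Define
$$T(F_q)=\int\prod_i dt_i\,e^{2\pi id_it_i}\sum_lF_q(z),\qquad z_a=l_a+t_i\quad(a\in I_i).$$
Here $t_i\in iy_i+[0,1]$, and $l$ runs over integer vectors with distinct entries within each row. The sum is holomorphic and periodic in the $t_i$, so $T$ does not depend on the heights as long as their order is kept.

With $\delta_j=\sum_{i\le j}(d_i-\mu n_i)$, set
$$\mathcal R_I(F_q)=\sum_{I_1,\dots,I_k}(-1)^{k-1}\sum_{\substack{d_1,\dots,d_k\\ \delta_1,\dots,\delta_{k-1}>0,\ \delta_k=0}}T(F_q).\tag{3.1}$$
This vanishes unless $\mu n\in\mathbb Z$.

Let $\bar l_i$ be the mean of $l$ in row $i$, and put $\tau_i=t_i+\bar l_i$. Summing over integer shifts of a row extends its integral to the whole line $\operatorname{Im}\tau_i=y_i$. The oscillating factors combine into
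$$\exp\Big(2\pi i\sum_{j<k}\delta_j(\tau_j-\tau_{j+1})\Big)\prod_ie^{-2\pi id_i\bar l_i}.\tag{3.2}$$
Hence the sum over degrees converges geometrically. Note that (3.2) is invariant under a common translation of the $\tau_i$.

### 3.2. Factorization

For a decomposition $I=I'\sqcup I''$ into nonempty sets, put $D_{I'}=\prod_{a\in I',\,b\in I''}(z_a-z_b)^{s+1}$.

**Lemma 3.1.** If $D_{I'}$ divides $q$, then $\mathcal R_I(F_q)=(\mathcal R_{I'}\otimes\mathcal R_{I''})(F_q)$.

*Proof:* We may assume $\mu n\in\mathbb Z$, since otherwise both sides vanish. The function $F_q$ is regular and zero where $z_a=z_b$ with $a\in I'$, $b\in I''$. We may therefore drop the condition $l_a\ne l_b$ for such pairs.

A list of rows of $I$ induces lists of rows of $I'$ and $I''$, of lengths $k'$ and $k''$. Give these rows independent variables $t',t''$. The sum over $l$ becomes a periodic function $G(t',t'')$, which is holomorphic with no condition relating $\operatorname{Im}t'$ to $\operatorname{Im}t''$. Its Fourier coefficients are the quantities $(T'\otimes T'')(F_q)$.

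A row meeting both $I'$ and $I''$ identifies some $t'_i$ with some $t''_j$. On Fourier coefficients, this sums over all splittings of the degree of that row. The resulting sums converge absolutely: on fixed contours the Fourier coefficients of $G$ are summable, and they are multiplied by $e^{-2\pi\sum d_iy_i}$, which is bounded on the range of (3.1).

Fix $T'\otimes T''$, with partial sums $\delta'_i,\delta''_j$ satisfying $\delta'_{k'}+\delta''_{k''}=0$, and set $\delta'_0=\delta''_0=0$. The lists of rows of $I$ inducing the two given lists correspond to paths from $(0,0)$ to $(k',k'')$ with steps $(1,0),(0,1),(1,1)$. The coefficient of $T'\otimes T''$ in (3.1) is the sum of $(-1)^{\text{steps}-1}$ over paths whose interior vertices satisfy $\delta'_i+\delta''_j>0$.

Let $u(i,j)$ be the sum of $(-1)^{\text{steps}}$ over paths to $(i,j)$ in which every vertex after the origin satisfies this inequality. Put $x'_i=\mathbf 1[\delta'_i>0]$ and $x''_j=\mathbf 1[\delta''_j>0]$. Then
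$$u(i,0)=(-1)^ix'_1\cdots x'_i,\qquad u(0,j)=(-1)^jx''_1\cdots x''_j.$$
We claim that $u(i,j)=u(i,0)u(0,j)$. By induction,
$$u(i-1,j)+u(i,j-1)+u(i-1,j-1)=(1-x'_i-x''_j)\,u(i-1,0)\,u(0,j-1).\tag{3.3}$$
The claim follows from the identity
$$-\mathbf 1[\delta'_i+\delta''_j>0]\,(1-x'_i-x''_j)=x'_ix''_j ,$$
which is checked in the four cases for $(x_i',x_j'')$.

The coefficient we want is (3.3) at $(k',k'')$. There $1-x'_{k'}-x''_{k''}$ equals $1$ if $\delta'_{k'}=\delta''_{k''}=0$, and $0$ otherwise. The result is the coefficient of $T'\otimes T''$ in $\mathcal R_{I'}\otimes\mathcal R_{I''}$. ♠

**Lemma 3.2.** For every $q$, the function $\beta\mapsto\mathcal R_I(F_q)$ lies in $\mathcal C$.

*Proof:* We use induction on $n$. For $n=1$ it is a Gaussian integral. In general, let $\bar z$ be the mean of the $z_a$, and put $Q=\sum(z_a-\bar z)^2$. Expand $q$ in powers of $\bar z$ with translation-invariant coefficients. By (3.2), the integral over $\bar z$ factors out as a Gaussian moment. So we may assume that $q$ is translation invariant, and then
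$$\partial_\beta^K\big[\sqrt\beta\,\mathcal R_I(F_q)\big]=(-1)^K\sqrt\beta\,\mathcal R_I(F_{qQ^K}).$$

The common zeros of the $D_{I'}$ form the line on which all $z_a$ agree, and $Q$ vanishes there. By the Nullstellensatz, some power $Q^K$ lies in the ideal generated by the $D_{I'}$. Lemma 3.1 then expresses the right side through finitely many products $\mathcal R_{I'}(F_{q'})\mathcal R_{I''}(F_{q''})$. Since $\mathcal C$ is closed under products and antiderivatives, the lemma follows. ♠

### 3.3. The formula

Let $\rho$ and $\rho^{(i)}$ be the Weyl vectors of $SU(N)$ and $SU(n_i)$. For a representation $R_i$ of $SU(n_i)$, let $u^{(i)}$ be its highest weight plus $\rho^{(i)}$, written as a vector with sum zero.

**Proposition 3.3.** There is a unique $P_N\in\mathcal C$ satisfying (2.2), and
$$Z_N^{\rm flat}=\sum_{n_1+\dots+n_k=N}\ \sum_{d_i}\ \sum_{R_i}\epsilon\,\sqrt{\frac A{2\pi}}\int\prod_id\tau_i\;e^{2\pi i\sum\delta_j(\tau_j-\tau_{j+1})}\Big(\frac{\Delta(\rho)}{\Delta(z)}\Big)^{s}e^{-\frac A{2N}(\sum z_a^2-|\rho|^2)}.\tag{3.4}$$
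The degrees range as in (3.1). Row $i$ of $z$ is $u^{(i)}+\tau_i$, with $\tau_i\in\mathbb R+iy_i$. The phase is
$$\epsilon=(-1)^{k-1+(N-1)d+\sum d_i(n_i-1)}\prod_ie^{-2\pi id_i|R_i|/n_i}.$$
The term $k=1$ equals $Z_N$.

*Proof:* Take $|I|=N$ and $\beta=A/2N$. Define
$$P_N=(-1)^{(N-1)d}\sqrt{A/2\pi}\;\Delta(\rho)^s\,\mathcal R_I(F_1)/N!\,.$$
This lies in $\mathcal C$ by Lemma 3.2.

Since $F_1$ is symmetric, division by $N!$ leaves a sum over the sizes $n_i$ and over decreasing $l$ in each row. Such rows, modulo shifts, are labelled by the $R_i$, and $\bar l_i\equiv|R_i|/n_i+(n_i-1)/2$ modulo $1$. Using (3.2) and $|\rho|^2=N(N^2-1)/12$, we find that $e^{A(N^2-1)/24}P_N$ is the right side of (3.4). For $k=1$ we obtain (2.1) with $\zeta^{-1}$ in place of $\zeta$. Conjugation of representations shows that this is $Z_N$.

For $k\ge2$ and $A\to0$, choose $y_j=-j/(N^3A)$. Then $|\Delta(z)|\ge1$, and the heights enlarge the Gaussian by at most $e^{1/(2N^4A)}$. Since $\delta_j\ge1/N$, the sum over degrees is $O(e^{-2\pi/(N^4A)})$. The remaining Gaussian sums and integrals are bounded by a power of $1/A$. This proves (2.2). Uniqueness holds because no nonzero element of $\mathcal C$ is $O(e^{-c/A})$. ♠

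## 4. The size of a term

### 4.1. Dimensions

We need the following consequence of Weyl's formula; compare [10, 11]. Coupled representations are those labelled by a pair of Young diagrams, as in [3].

**Lemma 4.1.** For $SU(n)$ with $n\ge3$, the sum $\sum_R(\dim R)^{-1}$ is bounded, and it tends to $1$ as $n\to\infty$. For each $L$ there is $K$ such that, for large $n$, every $R$ with $\dim R<n^L$ is a coupled representation with at most $K$ boxes.

*Proof:* Let $x_j$ be the Dynkin labels, and put $j'=\min(j,n-j)$. The inequality of arithmetic and geometric means gives
$$\dim R=\prod_{1\le a\le b<n}\Big(1+\frac{x_a+\dots+x_b}{b-a+1}\Big)\ge\prod_j(1+x_j)^{v_j},\qquad v_j=\sum_{a\le j\le b}\frac1{b-a+1}.$$
Counting intervals by length shows that $v_j\ge\max(j',\log n,3/2)$. The first assertion follows by dominated convergence.

The number of boxes of $R$ as a coupled representation is $\sum x_jj'$. Suppose it exceeds $K$. If $x_j\ge1$ for some $j$ with $j'>L$, then $\dim R\ge\binom n{L+1}$. Otherwise some $x_j$ exceeds $K/(L(L+1))$, and $\dim R\ge n^{\log(1+x_j)}$. For large $K$ and $n$, both bounds exceed $n^L$. ♠

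In particular, $\sum_R(\dim R)^{-s}$ is bounded for all $n\geq 1$, and $Z_N\to1$ at every area.

### 4.2. The energy

Put $m_i=n_i/N$. Cut $[-\frac12,\frac12]$ into consecutive intervals of lengths $m_i$, with midpoints $c_1>\dots>c_k$. For a parameter $\lambda\ge1$ we choose the heights
$$y_i=\lambda Nc_i .$$
Let $e_2,e_3$ be the elementary symmetric functions of the $m_i$. Then
$$e_2-e_3=\tfrac13\Big(1-\sum m_i^3\Big)=4\sum m_ic_i^2 .$$
For $i<j$ put $D_{ij}=c_i-c_j$ and $w=m_iU+m_jU'$. Define
$$\Phi_{ij}=\Big\langle\log\frac{|w+i\lambda D_{ij}|}{w+D_{ij}}\Big\rangle,\qquad \mathcal E(m)=\sum_{i<j}m_im_j\Phi_{ij}-\frac{\alpha(1+\lambda^2)}8(e_2-e_3).$$

**Proposition 4.2.** For $k\ge2$, the terms of (3.4) with given sizes $n_i$ have total absolute value at most
$$N^{Ck}\,K_d\,e^{-sN^2\mathcal E(m)}.$$
Here $C$ depends only on $A$ and $p$. The factor $K_d$ is $e^{-\pi\lambda N}$ for $d=0$, and $1$ otherwise.

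*Proof:* We bound the factors of (3.4) in turn.

*Degrees.* Consecutive heights differ by at least $1$, so the sum over degrees contributes at most $2^k$. If $d=0$, all $\delta_j\ge1$ for $j<k$, and we gain a further factor $e^{-2\pi(y_1-y_k)}\le e^{-\pi\lambda N}$.

*Gaussian.* We have $|u^{(i)}|\ge|\rho^{(i)}|$ and $|\rho|^2=\sum(|\rho^{(i)}|^2+n_iN^2c_i^2)$. Hence
$$\operatorname{Re}\sum z_a^2-|\rho|^2\ge\sum n_i(\operatorname{Re}\tau_i)^2-(1+\lambda^2)N^3\sum m_ic_i^2 .$$
The last term gives the second term of $\mathcal E$. The integrals over $\operatorname{Re}\tau_i$ give at most $(2\pi N/A)^{k/2}$.

*Pairs in one row.* These contribute $\prod(\dim R_i)^{-s}$ to $|\Delta(\rho)/\Delta(z)|^s$. The sum over the $R_i$ is at most $C^k$, by Lemma 4.1.

*Pairs in different rows.* Replace each $\operatorname{Re}z_a$ by the unit interval centered there. The intervals of one row have disjoint interiors. The second derivative of $\xi\mapsto\log|\xi+iy|$ is at most $y^{-2}$ in absolute value, so averaging over two unit intervals changes this function by at most $1/(12y^2)$.

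The function is even and increasing in $|\xi|$. By the Riesz rearrangement inequality [18], its integral over two sets of given measures is smallest when both are intervals centered at $0$. Thus
$$\sum_{a\in I_i,\,b\in I_j}\log|z_a-z_b|\ge n_in_j\big\langle\log N|w+i\lambda D_{ij}|\big\rangle-\frac{m_im_j}{12\lambda^2D_{ij}^2}.\tag{4.1}$$
Since $2D_{ij}\ge m_i+\dots+m_j$, we have $\sum_{j>i}m_j/D_{ij}^2\le4\int_{m_i}^\infty t^{-2}dt=4/m_i$. The errors in (4.1) therefore total at most $k/3$.

For an integer $r\ge1$, convexity gives
$$0\le\log r-\langle\log(r+W)\rangle\le-r^{-2}\langle\log(1+W)\rangle<1/(8r^2).$$
At most $(k-1)r$ pairs in different rows have $\rho_a-\rho_b=r$. Hence, summing over pairs in different rows,
$$\sum\log(\rho_a-\rho_b)=\sum_{i<j}n_in_j\big\langle\log N(w+D_{ij})\big\rangle+O(k\log N).\tag{4.2}$$
Subtracting (4.2) from the sum of (4.1) gives the first term of $\mathcal E$. ♠

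## 5. Two equal rows are extremal

For $m=(\frac12,\frac12)$ we have $\Phi_{12}=\Phi(\lambda)$, $e_2=\frac14$ and $e_3=0$. The following inequality is an equality in that case.

**Proposition 5.1.** For $\lambda\ge8/5$ and every $m$ with $k\geq2$,
$$\sum_{i<j}m_im_j\Phi_{ij}\ \ge\ \Phi(\lambda)(e_2-e_3)+\frac{e_3}{250}.$$

We first bound each $\Phi_{ij}$ by terms that can be summed one row at a time.

### 5.1. One pair of rows

Put $x=m_i/D_{ij}$ and $x'=m_j/D_{ij}$, so that $x+x'\le2$. Define
$$\varphi(x)=-\langle\log(1+xU)\rangle=\sum_{l\ge1}\frac{(x/2)^{2l}}{2l(2l+1)},\qquad f(x,x')=\tfrac12\Big\langle\log\Big(1+\frac{(xU+x'U')^2}{\lambda^2}\Big)\Big\rangle .$$
We have $\frac1{24}\le\varphi(1)\le\frac1{18}$ and $f(1,1)\le1/(12\lambda^2)$.

Let $X=x/(1+x'U')$ and $X'=x'/(1+xU)$. Averaging over $U$ first gives
$$-\langle\log(1+xU+x'U')\rangle=\varphi(x')+\langle\varphi(X)\rangle .$$
Symmetrizing, we obtain
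$$\Phi_{ij}=\log\lambda+\tfrac12\langle\varphi(X)+\varphi(X')\rangle+\Big[\tfrac12\varphi(x)+\tfrac12\varphi(x')+f(x,x')\Big].\tag{5.1}$$

**Lemma 5.2.** Put $\gamma=\varphi(1)+f(1,1)$ and
$$S=\tfrac38\langle X^2+X'^2\rangle=\frac38\Big(\frac{x^2}{1-x'^2/4}+\frac{x'^2}{1-x^2/4}\Big).$$
The bracket in (5.1) is at least $\gamma S$, with equality at $x=x'=1$.

*Proof:* Write $x=\sqrt t\,(1+\nu)$ and $x'=\sqrt t\,(1-\nu)$, with $0<t\le1$ and $|\nu|<1$.

The function $S/t$ is convex in $t$. At $t=0$ it equals $\frac34(1+\nu^2)$. At $t=1$ it equals $3(3+\nu^2)/(9-\nu^2)$, which is at most $1+\nu^2/2$. Therefore
$$S/t\le\tfrac14(3+t)+\tfrac34\nu^2 .\tag{5.2}$$

In the series for $\varphi$, use $1-t^{l-1}\le(l-1)(1-t)$ and $\frac{l-1}{2l(2l+1)}\le\frac1{20}$. This gives
$$\frac{\varphi(x)+\varphi(x')}{2t}\ge\frac{\varphi(\sqrt t)}t+\frac{\nu^2}{24}\ge\varphi(1)-\frac{1-t}{240}+\frac{\nu^2}{24}\ge\varphi(1)\frac St .$$
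The last step uses (5.2) and the bounds on $\varphi(1)$.

By concavity of the logarithm, $f(x,x')\ge t\,f(1+\nu,1-\nu)$. Direct integration gives
$$\big\langle((1+\nu)U+(1-\nu)U')^{2l}\big\rangle=\frac{1+\nu^2+\dots+\nu^{2l}}{(l+1)(2l+1)} .$$
So $f(1+\nu,1-\nu)-f(1,1)$ is an alternating series in $\lambda^{-2}$ with decreasing terms. Its first two terms show that it is at least
$$\frac{\nu^2}{12\lambda^2}\Big(1-\frac2{5\lambda^2}\Big)\ge\tfrac34\nu^2f(1,1).$$
By (5.2), $f(x,x')\ge f(1,1)S$. Adding the two estimates proves the lemma. ♠

### 5.2. Proof of Proposition 5.1

Set $\theta(v)=\frac12\varphi(v)+\frac38\gamma v^2$. By Lemma 5.2,
$$\Phi_{ij}-\log\lambda\ge\langle\theta(X)\rangle+\langle\theta(X')\rangle .$$
Now $X$ is $m_i$ divided by the distance from $c_i$ to a uniform point of the $j$-th interval. Summing $m_j\langle\theta(X)\rangle$ over all $j\ne i$ thus gives the integral of $\theta(m_i/|t-c_i|)$ over the complement of the $i$-th interval. Since $\theta$ is increasing, this integral is smallest when the whole complement lies on one side. Hence
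$$\sum_{i<j}m_im_j(\Phi_{ij}-\log\lambda)\ge\sum_im_i(1-m_i)\,b(m_i),\qquad b(m)=\frac1{1-m}\int_{m/2}^{1-m/2}\theta(m/t)\,dt .\tag{5.3}$$

The function $b$ is convex. To see this, note that $\theta$ is a positive combination of powers $v^r$ with $r\ge2$. Such a power contributes
$$\frac{2^r}{r-1}\,(\varrho+\varrho^2+\dots+\varrho^{r-1}),\qquad \varrho=\frac m{2-m},$$
and $\varrho$ is positive and convex in $m$.

The equality case of Lemma 5.2 gives $2b(\frac12)=\Phi-\log\lambda$. Differentiation gives $b'(\frac12)=4b(\frac12)-4\theta(\frac23)$. Replace $b$ in (5.3) by its tangent at $\frac12$, and use
$$\sum m_i(1-m_i)=2e_2,\qquad \sum m_i(1-m_i)(m_i-\tfrac12)=-3e_3 .$$
We obtain $\sum_{i<j} m_im_j\Phi_{ij}\ge\Phi e_2-3b'(\frac12)e_3$. Finally, $\varphi(\frac23)\ge\frac1{54}$ and $\varphi(1)\ge\frac1{24}+\frac1{320}$, so
$$\begin{aligned}\Phi-3b'(\tfrac12)&=\log\lambda-5(\tfrac32-2\log2)-3f(1,1)+6\varphi(\tfrac23)+2\varphi(1)\\&\ge0.4700-0.5686-0.0977+0.1111+0.0895>\tfrac1{250}.\qquad ♠\end{aligned}$$

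## 6. The two phases

### 6.1. Proof of Theorem 2.1 a.)

Take $\lambda=\lambda_c$, so that $\Phi=\alpha_c(1+\lambda^2)/8$. Let $r=N-\max n_i$. Then $1-\sum m_i^3\ge r/N$, and Proposition 5.1 gives
$$sN^2\mathcal E(m)\ge\frac{1+\lambda_c^2}{24}(A_c-A)Nr\ge0.148\,(A_c-A)Nr .$$
There are at most $(r+1)2^r$ lists of sizes with a given $r$, and each has $k\le r+1$. By Propositions 3.3 and 4.2,
$$|Z_N^{\rm flat}-Z_N|\le\sum_{r=1}^{N-1}(r+1)2^rN^{C(r+1)}e^{-0.148(A_c-A)Nr}.$$
Since $0.148>1/7$, the claim follows. ♠

### 6.2. Proof of Theorem 2.1 b.)

Choose $\eta$ so small that $\lambda=\lambda(\alpha)>8/5$ and $0<\sigma=\sigma(\alpha)\le10^{-5}$. Proposition 5.1 gives
$$\mathcal E(m)\ge-4\sigma(e_2-e_3)+e_3/250 .\tag{6.1}$$
We compare all terms with $\Lambda=K_d\,e^{s\sigma N^2}$. The term $k=1$ is bounded, and so is negligible.

**Three or more rows.** Let $m'\ge m''$ be the two largest $m_i$, and put $r=1-m'-m''$. Then $4e_2\le4m'm''+4r\le1+4r$. Also $6e_3\ge(1-m')r$, because $6e_3$ is the probability that three independent uniform points lie in distinct intervals.

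If $m'\le\frac34$, then $e_3\ge r/24$. If $m'>\frac34$, then $4e_2\le\frac78$ and $r<\frac14$. In both cases (6.1) gives
$$\mathcal E\ge-\sigma+\sigma r/2 .$$
At most $N(j+2)^22^j$ lists have $Nr=j$, and each has $k\le j+2$. By Proposition 4.2, all terms with $k\ge3$ together are $O(\Lambda e^{-cN})$.

**Two rows: the leading terms.** Write $n_1=(N-1)/2-j$ and $n_2=(N+1)/2+j$. Then (6.1) gives
$$N^2\mathcal E\ge-\sigma N^2+\sigma(2j+1)^2 .$$
The terms with $|j|>N^{1/4}$ are therefore $O(\Lambda e^{-c\sqrt N})$.

The two heights differ by $y=\lambda N/2$, so a term carries the factor $e^{-\pi\lambda N\delta_1}$. For $|j|\le N^{1/4}$, up to a further error $O(\Lambda e^{-cN})$, we need keep only

- $\delta_1=1$, if $d=0$;
- $\delta_1=(2j+1)/N$ with $j\ge0$, if $d=2$.

In both cases $d_1=1$ and $d_2=d-1$ are odd.

**Two rows: no cancellation.** First take $R_1,R_2$ trivial. Integrate out the mean of $z$, and write $\tau=\tau_1-\tau_2=\xi+iy$. The term becomes
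$$B_j\int_{\mathbb R}d\xi\;e^{2\pi i\delta_1\xi}\,e^{g(0)-g(\xi)},\qquad g(\xi)=\frac{An_1n_2}{2N^2}\tau^2+s\sum_v\log(\tau+v).\tag{6.2}$$
Here $v$ runs over the $n_1n_2$ differences $\rho^{(1)}_a-\rho^{(2)}_b$, and $B_j$ is the value of the integrand at $\xi=0$.

We claim that $B_j>0$. Since $N,d_1,d_2$ are odd, $\epsilon=1$. The differences $v$ are symmetric about $0$, so $\prod_v(iy+v)^{-s}$ has the sign of $i^{-sn_1n_2}$. This is positive because $s$ and $n_1n_2$ are even.

For this configuration the rearrangement step in (4.1) is an equality. Hence (4.1) holds as an equality up to $O(1)$, and with (4.2) we get
$$\log B_j=-sN^2\mathcal E(m)-\pi\lambda N\delta_1+O(\log N).$$
The function $\mathcal E(m_1,1-m_1)$ is smooth and symmetric about $m_1=\frac12$, where it equals $-\sigma$. Therefore $B_0\ge N^{-C}\Lambda$, while every $B_j\le N^C\Lambda$.

To evaluate the integral, replace the sum over $v$ by an integral. With $w=m_1U+m_2U'$, this gives
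$$g'(0)=\frac{is\lambda n_1n_2}{2N}\Big[\alpha-4\big\langle(\lambda^2+4w^2)^{-1}\big\rangle\Big]+O(1/N).$$
The bracket is even in $m_1-\frac12$, and it vanishes at $m_1=\frac12$ by (2.4). Thus $g'(0)=O((1+j^2)/N)\to0$. Moreover $g'''=O(1/N)$ on the real line, and
$$g''(0)\to\kappa=\frac A4+s\Big\langle\frac{\lambda^2-W^2}{(\lambda^2+W^2)^2}\Big\rangle>0 .$$
By (4.1), the integrand in (6.2) is bounded by $Ce^{-An_1n_2\xi^2/2N^2}$. Dominated convergence shows that the integral tends, uniformly in $j$, to $\sqrt{2\pi/\kappa}$ for $d=2$, and to $\sqrt{2\pi/\kappa}\,e^{-2\pi^2/\kappa}$ for $d=0$.

For general $R_1,R_2$, the same use of (4.1) bounds the term by $CB_j(\dim R_1\dim R_2)^{-s}$. By Lemma 4.1, the nontrivial pairs contribute $o(B_j)$.

Consequently $Z_N^{\rm flat}=(c+o(1))\sum_jB_j$ with $c>0$. It follows that $\log Z_N^{\rm flat}=\log\Lambda+O(\log N)$, which proves the claim. ♠

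## 7. Euler characters

We can now state the relation proposed in [1, 4], on the interval where it holds.

> **Corollary 7.1.** Let $0<A<A_c$. As $N\to\infty$, uniformly in $d$ coprime to $N$,
> $$\log\left[\frac{e^{A(N^2-1)/24}}{C_N}\int_{\mathcal M(N,d)}e^{\omega+A\Theta/4\pi^2N}\right]\sim\sum_hN^{2-2h}\sum_{n^+,n^-}\zeta^{n^+-n^-}e^{-(n^++n^-)A/2}\,F_{h,n^+,n^-}(A).$$
> The $F_{h,n^+,n^-}$ are the polynomials of the connected Gross-Taylor series. In particular, $F_{h,n,0}(0)$ is the orbifold Euler character of the Hurwitz space of connected covers of genus $h$ and degree $n$. The same expansion holds for $\log Z_N^{\rm flat}$ with any $d$, including $d=0$. The constant $A_c$ cannot be increased.

*Proof:* By (2.3) and Theorem 2.1 a.), it suffices to expand $Z_N$. By Lemma 4.1 and $C_2\ge0$, all representations other than the coupled ones with at most $K$ boxes contribute $O(N^{-L})$.

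A coupled representation with $n^\pm$ boxes has $\zeta^{|R|}=\zeta^{n^+-n^-}$. Its dimension is a polynomial in $N$ of degree $n^++n^-$. Its value of $C_2/N$ is a polynomial in $1/N$ with constant term $n^++n^-$. Expanding these finitely many terms gives the coupled series of [3], which is defined by this procedure.

The part of the logarithm with $n^-=0$ is the logarithm of the chiral series. Its coefficients at $A=0$ are identified in Proposition 7.2 of [1]. The last assertion is Theorem 2.1 b.) with $d=2$. ♠

## 8. Conclusion

Below $A_c$, intersection theory on the moduli space of flat connections reproduces the full string expansion of two-dimensional Yang-Mills theory. At $A_c$ the flat sector has a first order transition, driven by splittings into two nearly equal ranks. Just above $A_c$, the flat and unstable sectors are each of size $e^{cN^2}$, and they cancel to leave a partition function close to $1$. The absence of a transition in the physical theory therefore does not imply that the unstable solutions are suppressed.
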